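\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\def\a{\mathbf a}
\def\v{\mathbf v}
\def\z{\mathbf z}
\def\Z{\mathbf Z}
\renewcommand{\d}{\,\mathrm d}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Waiting times for flux-saturated diffusion equations:\\ a mass criterion and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a class of degenerate flux-saturated diffusion equations which contains the relativistic and the speed-limited porous medium equations. In any dimension, for any bounded and integrable nonnegative datum, and at any point, we prove that the waiting time is comparable to an explicit functional of the initial mass in concentric balls. This gives a necessary and sufficient condition for waiting, with no assumption on the shape of the support. The proof is based on energy estimates and uses only two-sided bounds on the flux. For the two model equations we also obtain an upper bound with the best constant, which gives the exact waiting time for a natural class of data.
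\end{abstract}

\section{Introduction}

\subsection{Flux-saturated diffusion equations}

We are concerned with nonnegative solutions to
\begin{equation}\label{general}
u_t=\dive\a(u,\nabla u)\quad\mbox{in }(0,\infty)\times\R^N,\qquad u(0)=u_0,
\end{equation}
where the flux $\a$ vanishes with $u$ and stays bounded as the gradient becomes large. Equations of this kind describe diffusion with a bound on the speed (\cite{Ro,Br}), and they are studied in the class of entropy solutions (\cite{ACM,Ca}). The main examples are the {\it relativistic porous medium equation},
\begin{equation}\label{m}
u_t=\dive\left(\frac{u^m\nabla u}{\sqrt{u^2+|\nabla u|^2}}\right),\qquad m>1,
\end{equation}
and the {\it speed-limited porous medium equation},
\begin{equation}\label{M}
u_t=\dive\left(\frac{u\nabla u^{M-1}}{\sqrt{1+|\nabla u^{M-1}|^2}}\right),\qquad M>1.
\end{equation}

We work in the framework of \cite{GMP}, recalled in Section \ref{S-sol}, and we assume that for some $p\ge1$, $q>1$, and $\Lambda\ge1$
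\begin{equation}\label{S}
|\a(z,\v)|\le\Lambda\min\{z^p,z^{q-1}|\v|\},\qquad
\a(z,\v)\cdot\v\ge\Lambda^{-1}|\v|\min\{z^p,z^{q-1}|\v|\}.
\end{equation}
Equation \eqref{m} corresponds to $(p,q)=(m,m)$ and equation \eqref{M} to $(p,q)=(1,M)$. Anisotropic fluxes are allowed. Under \eqref{S}, the time that a density $k$ needs to cover a distance $r$ is heuristically
\begin{equation}\label{theta}
\theta(k,r):=rk^{1-p}+r^2k^{1-q},\qquad \theta(0,r):=+\infty .
\end{equation}
The first term accounts for transport at the saturated speed, the second for diffusion. We also let
$$
\alpha:=\min\left\{\frac1{p-1},\frac2{q-1}\right\},
$$
so that $\alpha=1/(m-1)$ for \eqref{m} and $\alpha=2/(M-1)$ for \eqref{M}.

\subsection{Waiting-time phenomena: the main results}

We say that a function is {\it positive near $x_0$} if its essential infimum on some ball centered at $x_0$ is positive. There are two natural notions of waiting time at $x_0$:
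\begin{align*}
t_w(x_0)&:=\inf\{t\ge0:\ u(t)\mbox{ is positive near }x_0\},\\
t_*(x_0)&:=\sup\big\{t\ge0:\ x_0\in\overline{\R^N\setminus\supp u(s)}\ \mbox{ for all }s\in[0,t]\big\},
\end{align*}
with $\sup\emptyset=0$. The second is the one used in \cite{GMP}. Clearly $t_*\le t_w$.

Waiting times for the model equations were investigated in \cite{ACMSV,CCM,CCCSS}. Giacomelli \cite{G} proved that if $u_0\le L|x-x_0|^\alpha$, then $u(t,x_0)=0$ up to a time of order $L^{1-m}$, resp. $L^{1-M}$. Giacomelli, Moll, and Petitta \cite[Theorem 1.1]{GMP} proved a partial converse: if
\begin{equation}\label{crit}
\lim_{\rho\to0^+}\ \essinf_{x\in B(x_0+\rho v_0,\rho)}u_0(x)|x-x_0|^{-\alpha}\ge L\quad\mbox{for some }v_0\in\mathbb S^{N-1},
\end{equation}
then $t_*\le WL^{1-m}$, resp. $t_*\le WL^{1-M}$. Pointwise results of the same type hold for diffusion in transparent media (\cite{GMP2}). These results identify the critical exponent, but many data satisfy neither hypothesis. In particular, \eqref{crit} needs an interior ball, and for $N\ge2$ it fails even for $u_0=(1-|x|)_+^\alpha$ at $|x_0|=1$. It is asked in \cite[\S1.2]{GMP} whether energy methods can treat more general fluxes, under integral conditions on the datum.

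Our first result answers this question. For $0\le f\in L^1(\R^N)\cap L^\infty(\R^N)$, $f\not\equiv0$, let
\begin{equation}\label{tau}
\tau[f](x_0):=\inf_{r>0}\ \theta\left(\frac1{r^N}\int_{B(x_0,r)}f\d x,\ r\right).
\end{equation}
We write $\tau=\tau[u_0]$ and
$$
\tau_*(x_0):=\lim_{\eps\to0^+}\sup\{\tau(y):\ y\in B(x_0,\eps)\setminus\supp u_0\}.
$$

\begin{theorem}\label{T1}
Assume \eqref{S}. Let $0\le u_0\in L^1(\R^N)\cap L^\infty(\R^N)$, $u_0\not\equiv0$, and let $u$ be an entropy solution to \eqref{general}. There is a constant $C=C(N,p,q,\Lambda)$ such that, for every $x_0\in\R^N$,
\begin{equation}\label{main}
C^{-1}\tau(x_0)\le t_w(x_0)\le C\tau(x_0),\qquad
C^{-1}\tau_*(x_0)\le t_*(x_0)\le C\tau_*(x_0).
\end{equation}
Moreover:
\begin{itemize}
\item[$(a)$] if $0<t<t_w(x_0)$, then $u(t,x)\le K_t|x-x_0|^\alpha$ a.e. near $x_0$, for some $K_t<\infty$;
\item[$(b)$] if $t>t_w(x_0)$, then $u(t)$ is positive near $x_0$.
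\end{itemize}
In particular,
\begin{equation}\label{iff}
t_w(x_0)>0\quad\Longleftrightarrow\quad\limsup_{r\to0^+}\ r^{-N-\alpha}\int_{B(x_0,r)}u_0\d x<+\infty .
\end{equation}
\end{theorem}

For instance, for \eqref{m} we have
$$
\tau(x_0)=\left(\sup_{r>0}\ \frac{1}{r^N(r+r^2)^{1/(m-1)}}\int_{B(x_0,r)}u_0\d x\right)^{1-m}.
$$
The two bounds quoted from \cite{G,GMP} follow by inserting their hypotheses into \eqref{tau}. The point $x_0$ need not lie on the boundary of the support, so \eqref{main} also gives the arrival time at distant points.

For the porous medium equation, criteria in terms of mass are classical (\cite{V84,Al,CS,AC}; see \cite{V}). For the thin-film equation they are due to De Nitti and Fischer \cite{DF}. The equations considered here have no Laplacian structure, in general no scaling invariance, and their solutions may be discontinuous.

\smallskip

Our second result concerns the value of the constant $W$. Let
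\begin{equation}\label{TL}
T_L:=\frac{L^{1-m}}{m}\quad\mbox{for \eqref{m}},\qquad T_L:=\frac{L^{1-M}}{2(M+1)}\quad\mbox{for \eqref{M}}.
\end{equation}

\begin{theorem}\label{T2}
Let $u$ be the entropy solution to \eqref{m} or \eqref{M}, with $u_0$ as in Theorem \ref{T1}. Let $L>0$, $v_0\in\mathbb S^{N-1}$, and $\ell(x):=L\,((x-x_0)\cdot v_0)_+^\alpha$.
\begin{itemize}
\item[$(i)$] If
\begin{equation}\label{tangent}
\liminf_{r\to0^+}\ r^{-N-\alpha}\int_{B(x_0,r)}(\ell-u_0)_+\d x=0,
\end{equation}
then $t_*(x_0)\le t_w(x_0)\le T_L$.
\item[$(ii)$] If $u_0\le\ell$ a.e., then $u(t)=0$ a.e. in $\{(x-x_0)\cdot v_0<0\}$ for all $t\le T_L$.
\end{itemize}
If both hypotheses hold, then $t_*(x_0)=t_w(x_0)=T_L$.
\end{theorem}

Condition \eqref{crit} implies \eqref{tangent}, because the half-ball of radius $r$ and the tangent ball differ, inside $B(x_0,r)$, by a set of measure $O(r^{N+1})$. Thus Theorem \ref{T2} weakens the hypothesis of \cite[Theorem 1.1]{GMP} and gives the best constant under the weaker hypothesis, in every dimension. For \eqref{m}, it replaces the value $W=4^m$ obtained in \cite{GMP} by $1/m$.

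\begin{corollary}\label{C}
Let $\Omega$ be a bounded convex open set and let $u_0=L\dist(\cdot,\R^N\setminus\Omega)^\alpha$. Then the solution to \eqref{m} or \eqref{M} vanishes outside $\Omega$ up to time $T_L$, and $t_*(x_0)=t_w(x_0)=T_L$ at every $x_0\in\partial\Omega$ where $\partial\Omega$ has a tangent plane.
\end{corollary}

Indeed, $u_0\le\ell$ for each supporting half-space, and $u_0=\ell+o(|x-x_0|^\alpha)$ near a point with a tangent plane.

We do not determine the best constants in \eqref{main}. For $N\ge2$, we also do not determine the best $W$ within the smaller class of data satisfying \eqref{crit}.

\subsection{Classes of test functions}

The proof of Theorem \ref{T1} uses no barriers and no comparison principle. It rests on the evolution of $\int F(t,x,u)\d x$ for functions $F$ which are convex in $u$.

For the lower bound we perform a De Giorgi iteration in cylinders of height $\theta(k,r)$. It shows that mass cannot travel much farther than in a source-type solution. We then control the mass in all balls $B(x_0,r)$ at once, following the scheme of B\'enilan, Crandall, and Pierre \cite{BCP} and of DiBenedetto and Herrero \cite{DH}.

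For the upper bound we select a radius which almost attains the infimum in \eqref{tau}. At that scale, the mass occupies a fixed fraction of the ball after a time of order $\tau$. To reach $x_0$ we need an expansion of positivity in the sense of DiBenedetto, Gianazza, and Vespri \cite{DGV}. As they do, we measure $u$ against a decreasing level $k(t)$. Here we choose
$$
k'=-\frac{Ak}{\theta(k,r)}\qquad\mbox{with $A$ large},
$$
so that the time derivative absorbs the whole localization error. This produces a monotone functional, whichever term prevails in \eqref{theta}.

Theorem \ref{T2} is obtained by blowing up at $x_0$, an idea used for the porous medium equation in \cite{ACK}. For \eqref{m} the constant $1/m$ has a simple origin. The truncated mass $\int\min\{u,k\}$ grows at rate $k^m$ per unit area of the front. The room left for it above the profile $Lx_1^\alpha$ is $\int_0^\infty(k-Lx_1^\alpha)_+\d x_1=k^mT_L$. After time $T_L$, mass must therefore have crossed the plane $x_1=0$.

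\subsection{Notation}

We write $B_r=B(x_0,r)$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $N,p,q,\Lambda$, and pointwise bounds are meant almost everywhere. For $BV$ functions we follow \cite{AFP}. The Sobolev and H\"older inequalities give
\begin{equation}\label{sob}
\int_E|f|\d x\le C|E|^{1/N}|Df|(\R^N)\qquad\mbox{for }f\in BV(\R^N).
\end{equation}
The function $\theta$ is strictly decreasing in $k$. It changes by a bounded factor when $k$ or $r$ does, and
\begin{equation}\label{th}
\theta(k,\lambda r)\le\lambda\theta(k,r)\quad\mbox{for }\lambda\le1,\qquad
\min\left\{\frac{k^{p-1}}r,\frac{k^{q-1}}{r^2}\right\}\le\frac2{\theta(k,r)} .
\end{equation}

\section{Entropy solutions}\label{S-sol}

We take $\a$ as in \cite[Assumption 2.1]{GMP}, which is the setting in which entropy solutions are defined and which covers \eqref{m} and \eqref{M}. In particular, $\a$ is continuous, monotone in $\v$, locally Lipschitz in $z$ uniformly in $\v$, and
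$$
h^0(z,\v):=\lim_{t\to+\infty}\a(z,t\v)\cdot\v=\varphi(z)\psi_0(\v),
$$
where $\varphi$ is locally Lipschitz and positive for $z>0$, and $\psi_0$ is convex and $1$-homogeneous. By \eqref{S}, $h^0(z,\v)\ge\Lambda^{-1}z^p|\v|$.

For $0<a<b$ let $T_{a,b}(s)=\min\{(s-a)_+,b-a\}$ and $J_{a,b}(s)=\int_0^sT_{a,b}$. An entropy solution (\cite[Definition 2.2]{GMP}) is a nonnegative bounded function $u\in C([0,\infty);L^1(\R^N))$ with $u(0)=u_0$ such that
$$
T_{a,b}(u)\in L^1_{loc}((0,\infty);BV(\R^N)),\qquad u_t=\dive\z\ \mbox{ in distributions},\qquad\z:=\a(u,\nabla u),
$$
and which satisfies a family of entropy inequalities indexed by two truncations. Here $\nabla u$ is the absolutely continuous part of the gradient on $\{u>0\}$, and $\z=0$ on $\{u=0\}$. We only need the inequalities in which one truncation equals $1$ on the range of $u$, and we now write them in terms of level sets.

For a.e. $t$, let $\Sigma$ be a Lebesgue null set carrying the singular parts of all the measures $DT_{a,b}(u(t))$. Let $E_s=\{u(t)>s\}$ and $D\chi_{E_s}=\nu_s|D\chi_{E_s}|$. By the coarea formula, if $H$ is Lipschitz and constant near $0$, then
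\begin{equation}\label{coarea}
DH(u)=H'(u)\nabla u\,\mathcal L^N+\int_0^\infty H'(s)\,D\chi_{E_s}\llcorner\Sigma\d s .
\end{equation}
For a Borel function $g=g(x,s)\ge0$ we define the dissipation
$$
\D_t(g):=\int_{\{u>0\}}g(x,u)\,\z\cdot\nabla u\d x+\int_0^\infty\!\!\int_\Sigma g(x,s)\,h^0(s,\nu_s)\d|D\chi_{E_s}|\d s .
$$
Applying the coarea formula to their singular term, the entropy inequalities just mentioned read
\begin{equation}\label{entropy}
\int_0^\infty\D_t\big(\phi\,\chi_{(a,b)}(s)\big)\d t\le\int_0^\infty\!\!\int_{\R^N}\big(J_{a,b}(u)\phi_t-T_{a,b}(u)\,\z\cdot\nabla\phi\big)\d x\d t
\end{equation}
for $0\le\phi\in C_c^\infty((0,\infty)\times\R^N)$.

Entropy solutions conserve mass (\cite[Proposition 2.3]{GMP}), and $u(s+\cdot)$ is an entropy solution with datum $u(s)$. If $|\z|\le Vu$ for a constant $V$, then testing the equation with monotone functions of $|x-x_0|\pm Vt$ gives
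\begin{equation}\label{cone}
\int_{B_r}u(t)\le\int_{B_{r+Vt}}u_0,\qquad\int_{B_r}u_0\le\int_{B_{r+Vt}}u(t).
\end{equation}

\begin{lemma}\label{L-F}
Let $F=F(t,x,s)$ be defined on $[t_1,t_2]\times\R^N\times[0,\infty)$ and vanish for large $|x|$. Assume that $F$, $F_s$, and their first derivatives in $(t,x)$ are continuous, and that $F_{ss}$ is continuous and nonnegative for $s>0$. Then
\begin{equation}\label{F}
\left[\int F(t,x,u)\d x\right]_{t_1}^{t_2}+\int_{t_1}^{t_2}\D_t(F_{ss})\d t\le\int_{t_1}^{t_2}\!\!\int\big(F_t-\z\cdot\nabla_xF_s\big)(t,x,u)\d x\d t .
\end{equation}
\end{lemma}

\begin{proof}
If $F$ is affine in $s$, then \eqref{F} is the equation. If $F=\phi(t,x)J_{a,b}(s)$ with $0\le\phi\in C^1$, it follows from \eqref{entropy} and the continuity of $u$ in $L^1$. In general, take $0<a_0<\dots<a_n=\|u\|_\infty+1$ and let
$$
\tilde F=F(\cdot,0)+sF_s(\cdot,a_0)+\sum_{i<n}\frac{F_s(\cdot,a_{i+1})-F_s(\cdot,a_i)}{a_{i+1}-a_i}\,J_{a_i,a_{i+1}}(s).
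$$
The coefficients in the sum are nonnegative, so \eqref{F} holds for $\tilde F$. As $a_0$ and the mesh tend to zero, $\tilde F$, $\tilde F_t$, and $\nabla_x\tilde F_s$ converge uniformly for $s\le a_n$. Also $\tilde F_{ss}\to F_{ss}$ outside countably many levels, which do not contribute to $\D_t$. Fatou's lemma concludes the proof.
\end{proof}

\begin{lemma}\label{L-cacc}
Assume \eqref{S}.

$(i)$ Let $\zeta(t,x)\ge0$ be smooth and vanish for large $|x|$. Let $G(t,s)$ have the regularity and convexity of Lemma \ref{L-F}, with $G_s=0$ wherever $s>0$ and $G_{ss}=0$. Then, reading $0/0$ as $0$,
\begin{multline}\label{cacc}
\left[\int\zeta^2G(t,u)\right]_{t_1}^{t_2}+\frac12\int_{t_1}^{t_2}\D_t(\zeta^2G_{ss})\\
\le\int_{t_1}^{t_2}\!\!\int(\zeta^2G)_t+C\int_{t_1}^{t_2}\!\!\int_{\{u>0\}}\min\left\{\zeta|\nabla\zeta|u^p|G_s|,\ |\nabla\zeta|^2u^{q-1}\frac{G_s^2}{G_{ss}}\right\}.
\end{multline}
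The same holds for $\zeta=\exp(-\sqrt{1+|x-x_0|^2/r^2})$.

$(ii)$ If $H$ is Lipschitz and constant near $0$, $\phi\ge0$ is continuous, and $r>0$, then for a.e. $t$
\begin{equation}\label{bv}
\int\phi\d|DH(u)|\le\frac\Lambda r\,\D_t\left(\phi\,|H'(s)|\frac{\theta(s,r)}s\right)+\frac1r\int\phi\,u|H'(u)|\d x .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{S},
\begin{equation}\label{z}
|\z|\le\Lambda u^p,\qquad|\z|^2\le\Lambda^3u^{q-1}\,\z\cdot\nabla u .
\end{equation}
Take $F=\zeta^2G$ in \eqref{F}; this shows in particular that the dissipation is finite. At each point, $2\zeta|\nabla\zeta||G_s||\z|$ is bounded both by $2\Lambda\zeta|\nabla\zeta|u^p|G_s|$ and by
$$
\tfrac12\zeta^2G_{ss}\,\z\cdot\nabla u+2\Lambda^3|\nabla\zeta|^2u^{q-1}G_s^2/G_{ss}.
$$
This gives \eqref{cacc}. For the exponential weight, one first multiplies $F$ by a cutoff and removes it in \eqref{F}.

For $(ii)$, note that $sr/\theta(s,r)\le\min\{s^p,s^q/r\}$. Hence $|\nabla u|\le\Lambda\frac{\theta(u,r)}{ur}\z\cdot\nabla u$ wherever $|\nabla u|\ge u/r$, and $1\le\Lambda\frac{\theta(s,r)}{sr}h^0(s,\nu_s)$. It remains to use \eqref{coarea}.
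\end{proof}

The rest of this section is needed only for Theorem \ref{T2}. For \eqref{m} and \eqref{M}, entropy solutions exist and are unique (\cite{ACM,Ca}; see \cite[Remark 2.4]{GMP}). By \cite[Theorem 2.6]{GMP}, an entropy subsolution $\underline u$ with $\underline u(0)\le u_0$ stays below $u$. Entropy solutions are entropy subsolutions. So are continuous, compactly supported functions $\underline u\ge0$ such that $\underline u$ and $\a(\underline u,\nabla\underline u)$ are in $W^{1,1}$ and $\underline u_t\le\dive\a(\underline u,\nabla\underline u)$ a.e. (see the proof of \cite[Lemma 3.1]{GMP}). Comparing both $u$ and $\underline u$ with the solution whose datum is $\max\{u_0,\underline u(0)\}$, and using conservation of mass, we get
\begin{equation}\label{contr}
\int(\underline u(t)-u(t))_+\le\int(\underline u(0)-u_0)_+ .
\end{equation}
We also need to compare with unbounded classical supersolutions; compare \cite{G}.

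\begin{lemma}\label{L-super}
Let $u$ solve \eqref{m} or \eqref{M}. Let $U>0$ be smooth on $[0,T]\times\R^N$, with $U_t\ge\dive\a(U,\nabla U)$ and $u_0\le U(0)$. Then $u(t)\le U(t)$ for $t\le T$.
\end{lemma}

\begin{proof}
Here $h^0(z,\v)=\varphi(z)|\v|$ and $|\a(z,\v)|\le\varphi(z)$, with $\varphi(z)=z^m$, resp. $\varphi(z)=z$. Let $\Z=\a(U,\nabla U)$ and $0\le\eta\in C_c^\infty(\R^N)$. Let $\beta$ be smooth, with $\beta=0$ on $(-\infty,0]$, $\beta'=1$ on $[\eps,\infty)$, and $0\le\beta''\le2/\eps$. We take $F=\eta\,\beta(s-U)$ in \eqref{F}, with $t_1>0$. We use $U_t\ge\dive\Z$ and integrate by parts, observing that $\beta'(u-U)=\int_0^\infty\beta''(s-U)\chi_{E_s}\d s$. This yields
\begin{align*}
\left[\int\eta\,\beta(u-U)\right]_{t_1}^{t_2}\le{}&-\iint\beta'(u-U)(\z-\Z)\cdot\nabla\eta-\iint\eta\,\beta''(u-U)(\z-\Z)\cdot(\nabla u-\nabla U)\\
&+\int_{t_1}^{t_2}\!\!\int_0^\infty\!\!\int_\Sigma\eta\,\beta''(s-U)\big(\Z\cdot\nu_s-\varphi(s)\big)\d|D\chi_{E_s}|\d s\d t .
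\end{align*}
The last term is nonpositive, since $|\Z|\le\varphi(U)\le\varphi(s)$ for $s\ge U$. As $\a$ is monotone in $\v$ and Lipschitz in $z$, the second term is at most a constant times $\iint_{\{0<u-U<\eps\}}\eta|\nabla u-\nabla U|$, which vanishes as $\eps\to0$. Letting then $t_1\to0$, we find
$$
\int\eta\,(u-U)_+(t_2)\le2\int_0^{t_2}\!\!\int\varphi(u)|\nabla\eta| .
$$
Since $\varphi(u)$ is integrable, we may let $\eta\uparrow1$ with $\|\nabla\eta\|_\infty\to0$.
\end{proof}

\section{Lower bounds on the waiting time}

In this section and the next one, $u$ is as in Theorem \ref{T1}.

\begin{lemma}\label{L-DG}
There is $\nu=\nu(N,p,q,\Lambda)>0$ with the following property. Let $k,r>0$, $\theta=\theta(k,r)\le t$, and
$$
Q=(t-\theta,t)\times B(y,r),\qquad Q'=(t-\theta/2,t)\times B(y,r/2).
$$
\begin{itemize}
\item[$(i)$] If $u\le2^Nk$ in $Q$ and $|\{u>k/2\}\cap Q|\le\nu\theta r^N$, then $u\le k$ in $Q'$.
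\item[$(ii)$] If $|\{u<2k\}\cap Q|\le\nu\theta r^N$, then $u\ge k$ in $Q'$.
\end{itemize}
By continuity in $L^1$, the conclusions also hold at time $t$.
\end{lemma}

\begin{proof}
In case $(i)$ let $k_n=k(1-2^{-n-1})$ and $G(s)=(s-k_n)_+^3$. In case $(ii)$ let $k_n=k(1+2^{-n})$ and $G(s)=(k_n-s)_+^3$. Let $Q_n$ be the cylinder with the same top center as $Q$, of height $(1+2^{-n})\theta/2$ and radius $(1+2^{-n})r/2$. Let $A_n=\{G(u)>0\}\cap Q_n$, with time slices $A_n(\sigma)$. Take $0\le\zeta\le1$ equal to $1$ on $Q_{n+1}$ and to $0$ near the parabolic boundary of $Q_n$, with $|\nabla\zeta|\le C2^n/r$ and $|\zeta_t|\le C2^n/\theta$. Since $u\le Ck$ on $A_n$, \eqref{cacc} and \eqref{th} give
\begin{equation}\label{dg1}
\sup_\sigma\int\zeta^2G(u(\sigma))+\int\D_\sigma(\zeta^2G'')\d\sigma\le C4^nk^3|A_n|/\theta .
\end{equation}
In particular, $\sup_\sigma|A_{n+1}(\sigma)|\le C32^n|A_n|/\theta$.

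Let $H$ be linear between $(k_n+k_{n+1})/2$, where it equals $0$, and $k_{n+1}$, where it equals $1$, and constant on either side. Where $H'\neq0$ we have $s\in[k/2,2k]$, $|H'|\le C2^n/k$, and $G''\ge c2^{-n}k$. So \eqref{bv} and \eqref{dg1} give
$$
\int|D(\zeta^2H(u))|(\R^N)\d\sigma\le C16^n|A_n|/r .
$$
Since $\zeta^2H(u)=1$ on $A_{n+1}$, \eqref{sob} yields
$$
|A_{n+1}|\le C\,512^n\left(\frac{|A_n|}\theta\right)^{1/N}\frac{|A_n|}r .
$$
Thus $Y_n=|A_n|/(\theta r^N)$ satisfies $Y_{n+1}\le C\,512^nY_n^{1+1/N}$, and $Y_n\to0$ if $Y_0$ is small.
\end{proof}

\begin{lemma}\label{L-sup}
Let $\theta=\theta(k,r)\le t$, and assume that $\int_{B(y,r)}u(\sigma)\le kr^N$ for $t-\theta\le\sigma\le t$. Then $u\le Ck$ in $[t-\theta/2,t]\times B(y,r/2)$.
\end{lemma}

\begin{proof}
Let $K=\max\{1,2\cdot4^N/\nu\}$, $k_j=K2^{Nj}k$, $r_j=2^{-j-2}r$, and
$$
Q_j=\big(t-(1-2^{-j-1})\theta,\,t\big]\times B\big(y,(1-2^{-j-1})r\big).
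$$
Suppose that $u\le k_{j+1}=2^Nk_j$ in $Q_{j+1}$. By \eqref{th}, $\theta_j:=\theta(k_j,r_j)\le2^{-j-2}\theta$. So for $(t',y')\in Q_j$ the cylinder $(t'-\theta_j,t')\times B(y',r_j)$ lies in $Q_{j+1}$. In this cylinder, $\{u>k_j/2\}$ has measure at most $2\theta_jkr^N/k_j\le\nu\theta_jr_j^N$. Lemma \ref{L-DG}$(i)$ then gives $u\le k_j$ in $Q_j$. As $u$ is bounded, $u\le k_j$ for large $j$, and by downward induction $u\le Kk$ in $Q_0$.
\end{proof}

For $\mu,t>0$, let $\rho_\mu(t)$ be the unique solution $\rho$ to
$$
\theta(\mu\rho^{-N},\rho)=\mu^{1-p}\rho^{1+N(p-1)}+\mu^{1-q}\rho^{2+N(q-1)}=t .
$$
With $1/\gamma=\max\{1+N(p-1),\,2+N(q-1)\}$, we have
\begin{equation}\label{rho}
\lambda\rho_\mu(t)\le\rho_\mu(\lambda t)\le\lambda^\gamma\rho_\mu(t)\qquad\mbox{for }0<\lambda\le1 .
\end{equation}

\begin{lemma}\label{L-flux}
Assume that $\rho_\mu(T)\le r$ and that $\int_{B_{4r}}u(t)\le\mu$ for $0\le t\le T$. Then
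$$
u(t)\le C\mu\rho_\mu(t)^{-N}\ \mbox{ in $B_{3r}$ for }0<t\le T,\qquad\int_0^T\!\!\int_{B_{2r}}|\z|\le C\mu\rho_\mu(T).
$$
\end{lemma}

\begin{proof}
Fix $t\le T$ and let $\rho=\rho_\mu(t)$, $k=\mu\rho^{-N}$, so that $\theta(k,\rho)=t$. Lemma \ref{L-sup}, applied in $B(y,\rho)$ for $y\in B_{3r}$, gives $u\le Ck$ in $[t/2,t]\times B_{3r}$. We claim that
\begin{equation}\label{dyad}
I:=\int_{t/2}^t\int_{B_{2r}}|\z|\le C\mu\rho .
\end{equation}
If $t\le2\rho k^{1-p}$, then $I\le Ck^{p-1}\mu t\le C\mu\rho$ by \eqref{z}. Otherwise $tk^{q-1}\le2\rho^2\le2r^2$. We then use \eqref{cacc} with $G=s^q$ and a cutoff between $B_{2r}$ and $B_{3r}$:
$$
\int_{t/2}^t\int_{B_{2r}\cap\{u>0\}}u^{q-2}\,\z\cdot\nabla u\le Ck^{q-1}\mu+Cr^{-2}tk^{2q-2}\mu\le Ck^{q-1}\mu .
$$
By \eqref{z} and the Cauchy--Schwarz inequality, $I\le C(\mu t)^{1/2}(k^{q-1}\mu)^{1/2}\le C\mu\rho$. This proves \eqref{dyad}. We conclude by summing over $t=2^{-j}T$ and using \eqref{rho}.
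\end{proof}

Given a number $\tau>0$, we introduce the critical density $\kappa$ and the range $R$ by
$$
\begin{array}{lll}
\kappa(r)=\max\big\{(2r/\tau)^{\frac1{p-1}},\,(2r^2/\tau)^{\frac1{q-1}}\big\},&R=+\infty&\mbox{if }p>1,\\[1ex]
\kappa(r)=(2r^2/\tau)^{\frac1{q-1}},&R=\tau/2&\mbox{if }p=1 .
\end{array}
$$
We let $\mu(r)=r^N\kappa(r)$. For a constant $C_0=C_0(N,p,q)\ge1$ and all $r\le R$,
\begin{equation}\label{kappa}
\tau/2\le\theta(\kappa(r),r)\le\tau,\qquad\mu(2r)\le C_0\mu(r).
\end{equation}

\begin{proposition}\label{P-low}
Let $\eps,\tau>0$ be such that $\theta\big(r^{-N}\int_{B_r}u_0,\,r\big)\ge\tau$ for all $r\ge\eps$. Then, for $0<t\le c\tau$ and $\eps\le r\le R/8$,
\begin{equation}\label{low}
u(t)\le C\left(\frac\tau t\right)^N\kappa(r)\ \mbox{ in }B_{3r},\qquad
\int_{B_{2r}}u(t)\ge\int_{B_r}u_0-C\left(\frac t\tau\right)^\gamma\mu(r).
\end{equation}
\end{proposition}

\begin{proof}
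We may assume $\eps\le R/8$. By \eqref{kappa} and the monotonicity of $\theta$, $\int_{B_r}u_0\le\mu(r)$ for $\eps\le r\le R$. The function
$$
A(T)=\sup\left\{\frac1{\mu(r)}\int_{B_r}u(t):\ 0\le t\le T,\ \eps\le r\le R/2\right\}
$$
is finite and continuous, and $A(0)\le1$. Suppose that $A(T)\le C_0+2$.

Let $\eps\le r\le R/8$ and $\mu=(C_0+2)C_0^2\mu(r)$. Then $\int_{B_{4r}}u(t)\le\mu$ for $t\le T$. By \eqref{kappa}, $\theta(\mu r^{-N},r)\in[c_1\tau,\tau]$ for a constant $c_1>0$. If $T\le c_1\tau$, \eqref{rho} therefore gives
$$
\frac t\tau\,r\le\rho_\mu(t)\le\left(\frac t{c_1\tau}\right)^\gamma r\qquad\mbox{for }t\le T .
$$
So Lemma \ref{L-flux} applies and yields the first bound in \eqref{low} for $t\le T$. Testing the equation with a cutoff $\eta$ between $B_r$ and $B_{2r}$, we also get
$$
\left|\int\eta\,(u(t)-u_0)\right|\le C\left(\frac t\tau\right)^\gamma\mu(r).
$$
This contains the second bound in \eqref{low}. It also shows that $\int_{B_r}u(t)\le(C_0+1)\mu(r)$ if $T\le c\tau$ with $c$ small.

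If $p=1$ and $R/8<r\le R/2$, then \eqref{cone} with $V=\Lambda$ gives $\int_{B_r}u(t)\le\int_{B_{2r}}u_0\le C_0\mu(r)$, provided $\Lambda T\le R/8=\tau/16$.

Hence, for $T\le c\tau$, the bound $A(T)\le C_0+2$ improves to $A(T)\le C_0+1$. By continuity it holds at $T=c\tau$, and \eqref{low} follows.
\end{proof}

\section{Upper bounds on the waiting time}

We begin with the expansion of positivity.

\begin{lemma}\label{L-exp}
For each $\delta>0$ there is $C_\delta=C_\delta(N,p,q,\Lambda)$ such that, if
$$
\int_{B_r}\min\{u_0,k_0\}\ge\delta k_0r^N
$$
for some $k_0,r>0$, then $u(t)$ is positive near $x_0$ for all $t\ge C_\delta\,\theta(k_0,r)$.
\end{lemma}

\begin{proof}
{\it (1) A monotone functional.} Let
$$
\Psi(w)=\int_w^\infty(1-s^{q-1})_+^2\d s,\qquad\zeta(x)=\exp\left(-\sqrt{1+|x-x_0|^2/r^2}\right).
$$
The function $\Psi$ is convex and vanishes on $[1,\infty)$. On $(0,1)$, both $w^p|\Psi'|$ and $w^{q-1}(\Psi')^2/\Psi''$ are bounded by $Cw|\Psi'|$. Also $|\nabla\zeta|\le\zeta/r$. Let $k(t)$ solve
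$$
k'=-Ak/\theta(k,r),\qquad k(0)=k_0 .
$$
This solution is global, positive, and decreases to $0$. We write $w=u/k(t)$ and $\theta=\theta(k(t),r)$.

We apply \eqref{cacc} with $G(t,s)=\Psi(s/k(t))$. We have $G_t=-Aw|\Psi'(w)|/\theta$. By \eqref{th}, the last integrand in \eqref{cacc}, including its constant, is at most $C_1\zeta^2w|\Psi'(w)|/\theta$, where $C_1$ does not depend on $A$. We fix $A=C_1+1$ and set
$$
Y(t)=\frac1{r^N}\int\zeta^2\Psi(w),\qquad
\mathcal E(t)=\frac1{r^N}\left(\frac\theta{k^2}\,\D_t\big(\zeta^2\Psi''(s/k)\big)+\int\zeta^2w|\Psi'(w)|\right).
$$
Then
\begin{equation}\label{mono}
Y(t_2)+\frac12\int_{t_1}^{t_2}\frac{\mathcal E}{\theta}\d t\le Y(t_1)\qquad\mbox{for }0\le t_1<t_2 .
\end{equation}
Let $\bar Y=\Psi(0)r^{-N}\int\zeta^2$, which depends only on $N$ and $q$. By convexity, $\Psi(0)-\Psi(w)\ge\Psi(0)\min\{w,1\}$. Therefore $Y(t)\le Y(0)\le\bar Y-c\delta$ for all $t$.

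\smallskip

{\it (2) Decay.} Let $\eps>0$. We claim that, for a.e. $t$, $Y(t)\ge\eps$ implies $\mathcal E(t)\ge c_*$. In this step, constants with a star are positive and may also depend on $\eps$ and $\delta$.

We have $\int\zeta^2\Psi(w)\ge\eps r^N$ and $\int\zeta^2(\Psi(0)-\Psi(w))\ge c\delta r^N$. Since $\Psi$ is Lipschitz with $\Psi(1)=0$, and $\zeta$ decays exponentially, there is $\eta=\eta_*\in(0,1/4)$ such that in $B=B_{r/\eta}$
$$
|\{w\le1-\eta\}\cap B|\ge2\eta r^N,\qquad|\{w\ge2\eta\}\cap B|\ge2\eta r^N .
$$
On $B$ we have $\zeta\ge c_*$. If $|\{\eta\le w\le1-\eta\}\cap B|\ge\eta r^N$, the second term of $\mathcal E$ gives the claim. Otherwise $|\{w<\eta\}\cap B|\ge\eta r^N$. Let $H(s)$ be $0$ for $s\le\eta k$, $1$ for $s\ge2\eta k$, and linear in between. By Poincar\'e's inequality in $B$, and by \eqref{bv},
$$
c_*r^{N-1}\le\int\zeta^2\d|DH(u)|\le C_*r^{N-1}\mathcal E(t).
$$
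For the second inequality we used that $\Psi''$ and $w|\Psi'|$ are bounded below on $[\eta,2\eta]$. The claim follows.

Now $\int_0^t\d\sigma/\theta=A^{-1}\log(k_0/k(t))$. So \eqref{mono} provides $S=S_*$ such that
\begin{equation}\label{small}
Y(t)\le\eps\qquad\mbox{whenever }k(t)\le e^{-S}k_0 .
\end{equation}

{\it (3) Conclusion.} Let $t$ be such that $k(t)\le e^{-S-1}k_0$, and define $t'<t$ by $k(t')=e\,k(t)$. Then $t-t'\ge A^{-1}\theta(e\,k(t),r)$. By \eqref{th}, there is $\lambda=\lambda(N,p,q,\Lambda)\in(0,1)$, independent of $\eps$, such that $\theta(k(t)/4,\lambda r)\le t-t'$. For $\sigma\in[t',t]$, \eqref{small} gives
$$
|\{u(\sigma)<k(t)/2\}\cap B_r|\le|\{w(\sigma)<1/2\}\cap B_r|\le C\eps r^N .
$$
We fix $\eps$ so that $C\eps\le\nu\lambda^N$. Lemma \ref{L-DG}$(ii)$ then yields $u(t)\ge k(t)/4$ in $B_{\lambda r/2}$. Finally, $k$ reaches $e^{-S-1}k_0$ within time $A^{-1}(S+1)\,\theta(e^{-S-1}k_0,r)\le C_\delta\,\theta(k_0,r)$.
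\end{proof}

To apply Lemma \ref{L-exp} we must know that the mass does not remain concentrated. This follows from Proposition \ref{P-low}, except when $p=1$ and the speed limit is the dominant effect. The next lemma covers that case.

\begin{lemma}\label{L-cone}
Let $p=1$ and $k_0=r^{-N}\int_{B_r}u_0$. If $\theta(k_0,r)\le32r$, then
$$
\int_{B_{(2+2\Lambda)r}}\min\{u(r),k_0\}\ge c\,k_0r^N .
$$
\end{lemma}

\begin{proof}
{\it (1) The test function.} Let $\Gamma$ be smooth and concave, with $\Gamma(s)=s$ on $[0,1]$ and $\Gamma$ constant on $[2,\infty)$. Let $W(s)=\Gamma(s)-s\Gamma'(s)$. Then $0\le W\le\Gamma\le2$, $W=0$ on $[0,1]$, and $W'=s|\Gamma''|$. With $\mu=k_0r^N$, we define
$$
k(t)=\mu\,(r_0+bt)^{-N},\qquad0\le t\le r .
$$
Here $b\le1/2$ will be chosen below, and $r_0\in(0,r/2)$ is so small that $k(0)\ge\|u_0\|_\infty$. Note that $k\ge k_0$ and $|k'|=Nb\,k\,(k/\mu)^{1/N}$.

Let $\phi(t,x)=\phi_0(|x-x_0|-2\Lambda t)$, where $\phi_0$ is smooth and nonincreasing, $\phi_0=1$ on $(-\infty,r]$, and $\phi_0=0$ on $[2r,\infty)$. We take the transition so steep that $|\{0<\phi(t)<1\}|\le\mu/k(0)$ for $t\le r$. Set
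$$
y(t)=\int\phi\,k\,\Gamma(u/k),\qquad f=\phi\,W(u/k),
$$
so that $y(0)\ge\mu$. We use \eqref{F} with $F=-\phi\,k\,\Gamma(s/k)$. Since $\phi_t=2\Lambda|\nabla\phi|$ and $|\z|\Gamma'(u/k)\le\Lambda k\Gamma(u/k)$, we obtain
\begin{equation}\label{y}
y(t_2)-y(t_1)\ge\int_{t_1}^{t_2}\left(\mathcal G-|k'|\int f\right)\d t,
\end{equation}
where
$$
\mathcal G:=\frac1k\,\D_t\big(\phi\,|\Gamma''(s/k)|\big)+\Lambda k\int\Gamma(u/k)|\nabla\phi| .
$$

{\it (2) The loss term.} For $s\ge k_0$ we have $\theta(s,r)\le32r$. Hence \eqref{bv}, with $H(s)=W(s/k)$, gives
$$
k\,|Df|(\R^N)\le C(\mathcal G+y/r).
$$
If $y(t)\le\mu$, then
$$
|\{f>0\}|\le|\{\phi=1,\ u>k\}|+|\{0<\phi<1\}|\le2\mu/k .
$$
In this case \eqref{sob} yields $|k'|\int f\le Cb\,(\mathcal G+y/r)$. We fix $b$ so that $Cb\le1/2$. By \eqref{y},
$$
y(t_2)-y(t_1)\ge-\frac{\mu}{2r}(t_2-t_1)\qquad\mbox{if $y\le\mu$ on $[t_1,t_2]$.}
$$
As $y$ is continuous and $y(0)\ge\mu$, it follows that $y(r)\ge\mu/2$. Finally $k(r)\le b^{-N}k_0$, so that $k\,\Gamma(u/k)\le C\min\{u,k_0\}$ at time $r$.
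\end{proof}

\begin{proposition}\label{P-up}
$u(t)$ is positive near $x_0$ for all $t>C\tau(x_0)$.
\end{proposition}

\begin{proof}
For $\eps>0$, let $\tau_\eps\in(0,\infty)$ be the infimum in \eqref{tau} restricted to $r\ge\eps$. Since $\tau_\eps\to\tau(x_0)$ as $\eps\to0$, it suffices to prove the statement for $t\ge C\tau_\eps$. We define $\kappa$ and $R$ with $\tau=\tau_\eps$. We choose $r\ge\eps$ such that $k=r^{-N}\int_{B_r}u_0$ satisfies $\theta(k,r)\le2\tau_\eps$. This implies $k\ge c\,\kappa(r)$.

If $r\le R/8$, we use \eqref{low} at time $t_1=c'\tau_\eps$, with $c'$ a small constant. We get $\int_{B_{2r}}u(t_1)\ge kr^N/2$ and $u(t_1)\le Ck$ in $B_{2r}$. Hence
$$
\int_{B_{2r}}\min\{u(t_1),k\}\ge c\,kr^N .
$$
If $r>R/8$, then $p=1$ and $\theta(k,r)\le2\tau_\eps\le32r$. Lemma \ref{L-cone} gives the same bound in $B_{(2+2\Lambda)r}$, at time $t_1=r\le2\tau_\eps$.

In both cases, Lemma \ref{L-exp} applied to $u(t_1+\cdot)$ shows that $u(t)$ is positive near $x_0$ for all $t\ge t_1+C\theta(k,r)$.
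\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
{\it (1) The time $t_w$.} Proposition \ref{P-up} gives $t_w\le C\tau(x_0)$. Applied to $u(s+\cdot)$, it gives more generally
\begin{equation}\label{restart}
t_w\le s+C\tau[u(s)](x_0)\qquad\mbox{for all }s\ge0 .
\end{equation}
If $u(s)$ is positive near $x_0$, then $\tau[u(s)](x_0)=0$, and the same proposition proves $(b)$.

If $\tau(x_0)>0$, Proposition \ref{P-low} applies with $\tau=\tau(x_0)$ and every $\eps>0$. Since $\kappa(r)=O(r^\alpha)$ as $r\to0$, the bound in $(a)$ holds for $0<t\le c\tau(x_0)$. Hence $t_w\ge c\tau(x_0)$. Now let $0<t<t_w$. By \eqref{restart}, $\tau[u(s)](x_0)\ge(t_w-t)/C$ for all $s<t$. Applying Proposition \ref{P-low} to $u(s+\cdot)$ with $s$ close to $t$, we obtain $(a)$.

Since $u_0$ is bounded, only small radii can make the infimum in \eqref{tau} vanish. For small $r$, a positive lower bound on $\theta(k,r)$ is equivalent to $k=O(r^\alpha)$. This proves \eqref{iff}.

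\smallskip

{\it (2) The time $t_*$.} Let $y\notin\supp u_0$, $d=\dist(y,\supp u_0)$, and $y'\in B(y,d/2)$. If $B(y',r)$ carries some initial mass, then $r>d/2$, so $B(y',r)\subset B(y,2r)$. Therefore $\tau(y')\ge c\tau(y)$. By Step (1), $(a)$, and Lebesgue's differentiation theorem, $u(t)=0$ in $B(y,d/2)$ for all $t<c\tau(y)$. Letting $y\to x_0$ along a sequence which realizes $\tau_*(x_0)$, we get $t_*\ge c\tau_*(x_0)$.

Conversely, let $t>C\tau_*(x_0)$. By Step (1), there is $\eps>0$ such that $t_w(y)<t$ for all $y\in B_\eps\setminus\supp u_0$. At Lebesgue points $y$ with $u_0(y)>0$ we have $\tau(y)=0$, hence $t_w(y)=0$, and such points are dense in $\supp u_0$. By $(b)$, $\supp u(t)$ contains a dense subset of $B_\eps$, and so it contains $B_\eps$. Thus $t_*\le t$.
\end{proof}

\section{The speed-limited porous medium equation}

We turn to Theorem \ref{T2}. In this section and the next one we assume that $x_0=0$ and $v_0=e_1$, and we let
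$$
u^\lambda(t,x)=\lambda^{-\alpha}u(t,\lambda x),\qquad\omega_R(\lambda)=\int_{B_R}\big(L(x_1)_+^\alpha-u^\lambda(0,x)\big)_+\d x .
$$
Condition \eqref{tangent} says that $\liminf_{\lambda\to0}\omega_R(\lambda)=0$ for every $R>0$. We denote by $g_\eps$ the centered Gaussian density on $\R$ with variance $\eps$.

\begin{proof}[Proof of Theorem \ref{T2}: Equation \eqref{M}]
The function $u^\lambda$ solves
\begin{equation}\label{Ml}
w_t=\dive\big(w\,\psi_\lambda(\nabla w^{M-1})\big),\qquad\psi_\lambda(\xi)=\frac\xi{\sqrt{1+\lambda^2|\xi|^2}} .
\end{equation}
Where $w$ is smooth and positive, in terms of $P=w^{M-1}$ this reads
\begin{equation}\label{press}
P_t=(M-1)P\dive\psi_\lambda(\nabla P)+\nabla P\cdot\psi_\lambda(\nabla P).
\end{equation}
Let $a(t)=L^{M-1}/(1-t/T_L)$, so that $a'=2(M+1)a^2$.

\smallskip

{\it (1) Proof of $(ii)$.} Let $d$ be the convolution of $s\mapsto s_+^2$ with $g_\eps$. Then $d>0$ and $0\le d''\le2$. By Jensen's inequality, $d\ge s_+^2$ and $(d')^2\le4d$. For $P=a(t)d(x_1)$ and $\lambda=1$, the right-hand side of \eqref{press} is at most
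$$
a^2\big((M-1)dd''+(d')^2\big)\le2(M+1)a^2d=P_t .
$$
Lemma \ref{L-super} gives $u^{M-1}\le P$ for $t<T_L$. Letting $\eps\to0$ proves $(ii)$.

\smallskip

{\it (2) Subsolutions.} For $\delta>0$ and an integer $K$, let
$$
P=a(t)x_1^2-E(t)h(x),\qquad E=\delta a^K,\qquad h=(1+|x|^2)^2 .
$$
We have $|x_1||\nabla h|\le4h$, $\Delta h\ge0$, and $x_1^2\Delta h\le(4N+8)h$. Therefore
$$
P\Delta P\ge2a^2x_1^2-(4N+10)aEh,\qquad|\nabla P|^2\ge4a^2x_1^2-16aEh .
$$
On the other hand, $P_t=2(M+1)(a^2x_1^2-KaEh)$. Fixing $K=K(N,M)$ large, we obtain
$$
(M-1)P\Delta P+|\nabla P|^2-P_t\ge aEh>0 .
$$
For $T<T_L$, the set $\{0\le t\le T,\ P\ge0\}$ is compact and does not meet $\{x_1=0\}$. On this set, $P$ is thus a subsolution to \eqref{press} for all small $\lambda$. The function
$$
\underline w=P_+^{1/(M-1)}\chi_{\{x_1>0\}}
$$
is continuous and compactly supported. It belongs to $W^{1,1}((0,T)\times\R^N)$, because $P$ is rational and so changes monotonicity a bounded number of times on each coordinate line. The same then holds for the flux $\underline w\,\psi_\lambda(\nabla P)$. Hence $\underline w$ is an entropy subsolution to \eqref{Ml} in $(0,T)$.

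\smallskip

{\it (3) Proof of $(i)$.} Fix $t<T<T_L$, and take $\delta$ so small that $P(t)\ge a(t)/8$ in $B_1\cap\{x_1>1/2\}$. We have $\underline w(0)\le L(x_1)_+^\alpha$, and $\supp\underline w(0)\subset B_R$ for some $R$. By \eqref{contr}, for small $\lambda$,
$$
\int_{B_1}u^\lambda(t)\ge c\,a(t)^{1/(M-1)}-\omega_R(\lambda).
$$
Taking $r=\lambda$ in \eqref{tau} gives $\tau[u(t)](0)\le\lambda+\big(\int_{B_1}u^\lambda(t)\big)^{1-M}$. By \eqref{tangent}, it follows that $\tau[u(t)](0)\le C/a(t)$. So \eqref{restart} yields $t_w\le t+C/a(t)$, and we let $t\uparrow T_L$.
\end{proof}

\section{The relativistic porous medium equation}

For \eqref{m} we do not construct subsolutions. We compare $u^\lambda$ with a radial solution and estimate the truncated mass of the latter.

\begin{proof}[Proof of Theorem \ref{T2}: Equation \eqref{m}]
{\it (1) Proof of $(ii)$.} Let $a(t)=L^{m-1}/(1-t/T_L)$, so that $a'=ma^2$. Let $d$ be the convolution of $s\mapsto s_+$ with $g_\eps$. Then $d>0$, $d\ge s_+$, and $0<d'\le1$. Being a convolution of log-concave functions, $d$ is log-concave. For $U=(a(t)d(x_1))^\alpha$, the flux is $U^m\sigma e_1$, where
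$$
\sigma=\frac{d'/d}{\sqrt{(m-1)^2+(d'/d)^2}}\in(0,1)
$$
is nonincreasing in $x_1$. Therefore
$$
\partial_1(U^m\sigma)\le\partial_1U^m=\frac{m\,a\,d'}{m-1}\,U\le\frac{a'}{(m-1)a}\,U=U_t .
$$
Lemma \ref{L-super} gives $u\le U$ for $t<T_L$. Letting $\eps\to0$ proves $(ii)$.

\smallskip

{\it (2) A radial solution.} Assume \eqref{tangent} and suppose by contradiction that $t_w>T_L$. Fix $t\in(T_L,t_w)$. The function $u^\lambda$ solves
\begin{equation}\label{ml}
w_t=\dive\left(\frac{w^m\nabla w}{\sqrt{\lambda^2w^2+|\nabla w|^2}}\right).
\end{equation}
For large $R$, let $w$ be the entropy solution to \eqref{ml} with datum
$$
w_0=\min\{3,\,L(R-|x|)_+^\alpha\}.
$$
It is radial by uniqueness, and $w\le3$ by Lemma \ref{L-super}. Let $b=\max\{3^{m-1}t,(3/L)^{m-1}\}$. Then $w_0=3$ in $B_{R-b}$. By \eqref{cone} with $V=3^{m-1}$ and conservation of mass, $w$ is supported in $\overline{B_{R+b}}$ up to time $t$. At each such time,
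$$
3|B_{R-b}|\le\int w\le2|B_{R+b}|+|\{w>2\}| .
$$
By the isoperimetric inequality,
\begin{equation}\label{per}
\Per(\{w>s\})\ge(1-\eta_R)\Per(B_R)\qquad\mbox{for }1<s<2,
\end{equation}
where $\eta_R\to0$ as $R\to\infty$, independently of $\lambda$. We fix $R$ such that $(1-\eta_R)t>T_L$.

\smallskip

{\it (3) Mass leaves $B_R$.} Let $0\le g\in C_c(1,2)$ with $\int g=1$, and set
$$
G(s)=\int g(k)\min\{s,k\}\d k,\qquad I_j=\int g(k)k^j\d k .
$$
Then $G''=-g$ and $G(s)\le\min\{s,I_1\}$. For $k\le2$,
$$
\int\min\{w_0,k\}=\int_0^k|B_{R-(s/L)^{m-1}}|\d s\ge k|B_R|-T_Lk^m\Per(B_R).
$$
Hence $\int G(w_0)\ge I_1|B_R|-T_LI_m\Per(B_R)$.

The flux $\z$ in \eqref{ml} satisfies $\z\cdot\nabla w\ge w^m(|\nabla w|-\lambda w)$, and $h^0(s,\nu)=s^m$ for unit vectors $\nu$. By the coarea formula and \eqref{per}, the dissipation of $w$ satisfies
$$
\D_\sigma(g)\ge\int g(s)s^m\Per(\{w(\sigma)>s\})\d s-K\lambda\ge(1-\eta_R)I_m\Per(B_R)-K\lambda
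$$
for a.e. $\sigma\le t$. From here on, $K$ denotes constants independent of $\lambda$ and of the parameter $\eps$ below. We apply Lemma \ref{L-F}, whose proof does not use \eqref{S}, to $w$, with $F=-G(s)$ times a cutoff equal to $1$ on $B_{R+b+1}$. Since $\int_{B_R}G(w(t))\le I_1|B_R|$, we find
\begin{equation}\label{out}
\int_{\{|x|>R\}}w(t)\ge\int_{\{|x|>R\}}G(w(t))\ge\big((1-\eta_R)t-T_L\big)I_m\Per(B_R)-K\lambda .
\end{equation}

{\it (4) Conclusion.} Since $t<t_w$, Theorem \ref{T1}$(a)$ gives $u^\lambda(t,x)\le K|x|^\alpha$ in $B_1$ for all small $\lambda$. Let $R\le|y|\le R+b$. The function $w(\cdot,x-|y|e_1)$ solves \eqref{ml}. Its datum is at most $L(x_1)_+^\alpha$ and vanishes outside $B_{2R+b}$. By radial symmetry and \eqref{contr}, for $\eps\le1$,
$$
\int_{B(y,\eps)}w(t)=\int_{B_\eps}w(t,x-|y|e_1)\d x\le K\eps^{N+\alpha}+\omega_{2R+b}(\lambda).
$$
The shell $\{R\le|x|\le R+b\}$ can be covered by $K\eps^{-N}$ such balls. Therefore
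$$
\int_{\{|x|>R\}}w(t)\le K\eps^\alpha+K\eps^{-N}\omega_{2R+b}(\lambda).
$$
We let $\lambda\to0$ along a sequence for which $\omega_{2R+b}(\lambda)\to0$, and then $\eps\to0$. This contradicts \eqref{out}. Hence $t_w\le T_L$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Al} Alikakos N. D. (1985). On the pointwise behavior of the solutions of the porous medium equation as $t$ approaches zero or infinity. {\it Nonlinear Anal.} 9, 1095--1113.

\bibitem{AFP} Ambrosio L., Fusco N., Pallara D. (2000). {\it Functions of bounded variation and free discontinuity problems.} Oxford University Press.

\bibitem{ACM} Andreu F., Caselles V., Maz\'on J. M. (2005). The Cauchy problem for a strongly degenerate quasilinear equation. {\it J. Eur. Math. Soc.} 7, 361--393.

\bibitem{ACMSV} Andreu F., Caselles V., Maz\'on J. M., Soler J., Verbeni M. (2012). Radially symmetric solutions of a tempered diffusion equation. A porous media, flux-limited case. {\it SIAM J. Math. Anal.} 44, 1019--1049.

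\bibitem{AC} Aronson D. G., Caffarelli L. A. (1983). The initial trace of a solution of the porous medium equation. {\it Trans. Amer. Math. Soc.} 280, 351--366.

\bibitem{ACK} Aronson D. G., Caffarelli L. A., Kamin S. (1983). How an initially stationary interface begins to move in porous medium flow. {\it SIAM J. Math. Anal.} 14, 639--658.

\bibitem{BCP} B\'enilan P., Crandall M. G., Pierre M. (1984). Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values. {\it Indiana Univ. Math. J.} 33, 51--87.

\bibitem{Br} Brenier Y. (2003). Extended Monge--Kantorovich theory. In: {\it Optimal transportation and applications}, Lecture Notes in Math. 1813, Springer, 91--122.

\bibitem{CCCSS} Calvo J., Campos J., Caselles V., S\'anchez \'O., Soler J. (2017). Qualitative behaviour for flux-saturated mechanisms: travelling waves, waiting time and smoothing effects. {\it J. Eur. Math. Soc.} 19, 441--472.

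\bibitem{CCM} Carrillo J. A., Caselles V., Moll S. (2013). On the relativistic heat equation in one space dimension. {\it Proc. London Math. Soc.} 107, 1395--1423.

\bibitem{Ca} Caselles V. (2013). Flux limited generalized porous media diffusion equations. {\it Publ. Mat.} 57, 155--217.

\bibitem{CS} Chipot M., Sideris T. (1985). An upper bound for the waiting time for nonlinear degenerate parabolic equations. {\it Trans. Amer. Math. Soc.} 288, 423--427.

\bibitem{DF} De Nitti N., Fischer J. (2022). Sharp criteria for the waiting time phenomenon in solutions to the thin-film equation. {\it Comm. Partial Differential Equations} 47.

\bibitem{DGV} DiBenedetto E., Gianazza U., Vespri V. (2008). Harnack estimates for quasi-linear degenerate parabolic differential equations. {\it Acta Math.} 200, 181--209.

\bibitem{DH} DiBenedetto E., Herrero M. A. (1989). On the Cauchy problem and initial traces for a degenerate parabolic equation. {\it Trans. Amer. Math. Soc.} 314, 187--224.

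\bibitem{G} Giacomelli L. (2015). Finite speed of propagation and waiting time phenomena for degenerate parabolic equations with linear growth Lagrangian. {\it SIAM J. Math. Anal.} 47, 2426--2441.

\bibitem{GMP} Giacomelli L., Moll S., Petitta F. (2017). Optimal waiting time bounds for some flux-saturated diffusion equations. {\it Comm. Partial Differential Equations} 42, 556--578. Numbering refers to arXiv:1607.01245.

\bibitem{GMP2} Giacomelli L., Moll S., Petitta F. (2021). Nonlinear diffusion in transparent media. arXiv:2102.02587.

\bibitem{Ro} Rosenau P. (1992). Tempered diffusion: a transport process with propagating front and inertial delay. {\it Phys. Rev. A} 46, 7371--7374.

\bibitem{V84} V\'azquez J. L. (1984). The interfaces of one-dimensional flows in porous media. {\it Trans. Amer. Math. Soc.} 285, 717--737.

\bibitem{V} V\'azquez J. L. (2007). {\it The porous medium equation. Mathematical theory.} Oxford University Press.

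\end{thebibliography}
\end{document}
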